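\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\heading}[1]{\medskip\noindent{\scshape #1}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{\bf Mutual Search Made Simple and Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mutual search two agents, placed at two of $n$ sites, query sites
until one of them finds the other. Buhrman, Franklin, Garay, Hoepman,
Tromp and Vit\'anyi showed that a deterministic synchronous protocol can
do this with $(2-\sqrt2)n+O(1)\approx 0.586n$ queries, and that about
$0.536n$ are needed. We give a simpler proof of their upper bound: a new
protocol whose cost is verified in three one-line cases. A short edge
count shows that the protocol is optimal for every $n$. The worst-case
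cost of the problem is exactly
$2n-1-\lfloor\sqrt{n^2+(n-1)^2}\rfloor$.
\end{abstract}

\section{Introduction}

Two friends are staying in a hotel with 1000 rooms, and neither knows
where the other sleeps. They have accurate watches and have agreed on a
timetable that says, for each room, which rooms its occupant should ring
and when. They stop as soon as one reaches the other. How many calls must
they be prepared to make between them? Buhrman, Franklin, Garay, Hoepman,
Tromp and Vit\'anyi~\cite{MS} posed this puzzle and found a timetable
with 586 calls. Their lower bound left room for saving some fifty more.
We give a timetable with 586 calls that is easier to describe and to
check, and we show that 585 calls are not enough.

With agents for friends and $n\ge2$ sites for rooms, this is the
deterministic synchronous two-agent case of {\em Mutual Search} ({\em MS}).

\medskip\noindent
{\bf Our Results}: Put
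\[ c_n \;=\; 2n-1-\Bigl\lfloor\sqrt{n^2+(n-1)^2}\Bigr\rfloor
       \;=\;(2-\sqrt2)n+O(1). \]

\noindent
{\bf Upper bound:} In Sections~\ref{algorithm}--\ref{cost} we reprove the
main theorem of \cite{MS} with a new algorithm, TradeInTurn$_n$, of cost
$c_n$. The algorithm ``Smooth Retiring'' of \cite{MS} fills a staircase of
free slots, is scheduled backward in time, and needs an estimate of how
often each site occurs in each initial part of the staircase. Our free
slots form a rectangle, the sites simply take turns, and no such estimate
is needed.

\smallskip\noindent
{\bf Lower bound:} In Section~\ref{lower} we show that every algorithm has
cost at least $c_n$. This improves the bound $(4-2\sqrt3)(n-1)$ of
\cite[Theorem~1]{MS} and closes the gap left open there. It also shows
that the rounding in the upper bound as printed in \cite[Theorem~2]{MS}
must be corrected by one query for some $n$; see Section~\ref{cost}.

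\smallskip
The two proofs are independent of each other and use no outside results.

\medskip\noindent
{\bf Related Work}: The proof in \cite{MS} is the only earlier proof of
the upper bound that we know of. Appendix~\ref{related} lists the ideas we
take from it and mentions work on other versions of the problem.

\section{Synchronous Case for Two Agents}

We recall the model, prove the lower bound, and then build the algorithm.
A reader who wants only the upper bound can skip Section~\ref{lower}.

\subsection{Model and Definitions}

Until contact is made an agent hears nothing but ``no,'' so its queries and
their times depend only on its site. Of any two sites one must query the
other, and only the earlier of two opposite queries matters. This leads to
the following definitions, which are those of \cite{MS} with the sites
numbered from 1.

\begin{definition}
An {\em MS algorithm} is a tournament on the sites $1,\ldots,n$ together
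with a total order, called time, on its edges. The edge $(i,j)$ is a
{\em query} by $i$ to $j$. The queries by $i$, in order of time, form
{\em row} $i$.
\end{definition}

\begin{definition}
Suppose that $(i,j)$ is the $p$th query of row $i$ and that $q$ queries of
row $j$ precede it. Then its {\em cost} is $p+q$. The cost of an algorithm
is the largest cost of any of its edges.
\end{definition}

In particular, no row is longer than the cost of the algorithm. Both of our
bounds lead to the same quadratic inequality, which we solve now.

\begin{fact}\label{quad}
For an integer $c$ with $0\le c\le n$, each of the inequalities
\begin{align}
\binom n2 &\le nc-\frac{c(c+2)}4, \label{need}\\
\binom{n-c}2 &\le \frac{c^2}4 \label{fit}
\end{align}
is equivalent to $c\ge c_n$. Moreover $1\le c_n\le n-1$.
\end{fact}

\begin{proof}
Both rearrange to $(2n-1-c)^2\le n^2+(n-1)^2$. Inequality~(\ref{fit})
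fails for $c=0$ and holds for $c=n-1$.
\end{proof}

\subsection{Lower Bound}
\label{lower}

Counting the edges row by row gives $\binom n2\le nc$ for an algorithm of
cost $c$. To do better we single out about $c/2$ slow sites, and charge
part of their queries to the sites that receive them.

\begin{theorem}\label{lb}
An MS algorithm on $n$ sites cannot have cost below $c_n$.
\end{theorem}

\begin{proof}
Let the cost be $c$. We may assume $c<n$. Put $h=\lceil c/2\rceil$. For
$k=1,\ldots,h$, let $v_k$ be the last site to make its $k$th query among the
sites other than $v_1,\ldots,v_{k-1}$. (If some of these sites have no
$k$th query, take any one of those.) Call the first $k-1$ queries of $v_k$
{\em early} and its other queries {\em late}. By construction,
\begin{quote}
$(*)$\quad once $v_k$ has made a late query, every site other than
$v_1,\ldots,v_{k-1}$ has made at least $k$ queries.
\end{quote}
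Let $S=\{v_1,\ldots,v_h\}$. Set aside the $\binom h2$ edges inside $S$ and
the at most $\binom h2$ early queries. Every other edge is a query by a
site $i\notin S$ or a late query to a site $i\notin S$. Charge it to that
site $i$.

We claim that at most $c$ edges are charged to $i$. If $i$ receives no
late query, these edges are just its row. Otherwise, take the late query
$e=(v_k,i)$ with the largest $k$. Since $e$ costs at most $c$, site $i$ has
made at most $c-k$ queries before $e$. So any query $f=(i,j)$ beyond the
first $c-k$ of row $i$ comes after $e$. Since $f$ also costs at most $c$,
site $j$ has made fewer than $k$ queries before $f$, and $(*)$ shows that
$j$ is one of $v_1,\ldots,v_{k-1}$. Thus each edge charged to $i$ is among
the first $c-k$ of its row or among the $k$ edges joining $i$ to
$v_1,\ldots,v_k$. This proves the claim.

Adding up,
\[ \binom n2\;\le\;2\binom h2+(n-h)c\;=\;nc-h(c+1-h)
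   \;\le\; nc-\frac{c(c+2)}4 . \]
This is (\ref{need}), so $c\ge c_n$.
\end{proof}

\subsection{Algorithm ``Trade in Turn''}
\label{algorithm}

Let $c=c_n$, and put $a=\lceil c/2\rceil$, $b=\lfloor c/2\rfloor$ and
$m=n-c$. Inequality~(\ref{fit}) gives
\begin{equation}\label{rect}
\binom m2\le \Bigl\lfloor\frac{c^2}4\Bigr\rfloor=ab,
\qquad\text{and hence}\qquad m\le c .
\end{equation}
Split the sites into the first $b$, the middle $m$ and the last $a$:
\[ F=\{1,\ldots,b\},\qquad M=\{b+1,\ldots,n-a\},\qquad
   L=\{n-a+1,\ldots,n\}. \]
We start from the following rows.
\begin{itemize}
\item A site $k\in F$ queries $k+1,\ldots,b$.
\item A site $i\notin F$ queries $1,\ldots,b$ in this order, and then the
sites of $L$ that are larger than $i$.
\end{itemize}
These rows cover every pair of sites exactly once, except that the pairs
inside $M$ are missing. We supply a missing edge $(i,j)$ by a {\em trade}
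with a site $k\in F$:
\begin{center}
in row $i$, replace $k$ by $j$; \quad to row $k$, append $i$.
\end{center}
The pair $\{i,k\}$ is still covered, and now so is $\{i,j\}$.

\subsection{Dealing Out the Trades}

Seat the sites of $M$ around a circle, and direct each pair so that its
head is at most $\lfloor m/2\rfloor$ steps clockwise from its tail. Each
site is then the tail of at most $\lfloor m/2\rfloor\le b$ edges. List the
edges so that those with the same tail are consecutive, and deal them like
cards to the sites $1,\ldots,b,1,\ldots,b,\ldots$ of $F$. (If $b=0$, the
list is empty by (\ref{rect}).) For each edge, make the trade with the site
that receives it.

Edges with the same tail go to different sites, so the trades do not
conflict and the result is a tournament. By (\ref{rect}), each site of $F$
takes part in at most $a$ trades.

The queries are made in four phases. Within a phase the sites take turns
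in increasing order.
\begin{enumerate}
\item The sites of $F$ make all their queries.
\item The sites of $M$ make their first $b$ queries.
\item The sites of $M$ make their remaining queries.
\item The sites of $L$ make all their queries.
\end{enumerate}
This defines TradeInTurn$_n$. For $n=7$ we have $c=4$ and $M=\{3,4,5\}$. The
edges $(3,4),(4,5),(5,3)$ are dealt to the sites $1,2,1$, and we obtain the
following rows, with the entries created by trades in bold:
\[
\begin{array}{r|l|l|l|l}
   & \text{phase 1} & \text{phase 2} & \text{phase 3} & \text{phase 4}\\
\hline
1: & 2\ \ \mathbf{3}\ \ \mathbf{5} & & & \\
2: & \mathbf{4} & & & \\
3: & & \mathbf{4}\ \ 2 & 6\ \ 7 & \\
4: & & 1\ \ \mathbf{5} & 6\ \ 7 & \\
5: & & \mathbf{3}\ \ 2 & 6\ \ 7 & \\
6: & & & & 1\ \ 2\ \ 7\\
7: & & & & 1\ \ 2
\end{array}
\]

\subsection{Cost Analysis}
\label{cost}

\begin{theorem}\label{ub}
The cost of TradeInTurn$_n$ is at most $c=c_n$ {\rm(}$\approx0.586n${\rm)}.
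\end{theorem}

\begin{proof}
Row $k\in F$ has length at most $(b-k)+a=c-k$, and every other row has
length at most $b+a=c$. Consider an edge $(i,j)$.
\begin{itemize}
\item If $i,j\in M$, it belongs to phase 2 and costs at most $b+b\le c$.
\item If $i\notin F$ and $j\in F$, it is the $j$th query of $i$ and costs
at most $j+(c-j)=c$.
\item Otherwise $i<j$ and $j$ has not yet had a turn, so it costs at most
the length of row $i$. \qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{exact}
The worst-case cost of mutual search for two agents on $n$ sites is
exactly $c_n$, and
\[ \bigl\lceil(2-\sqrt2)(n-1)\bigr\rceil\;\le\;c_n\;\le\;
   \bigl\lceil(2-\sqrt2)(n-\tfrac12)\bigr\rceil . \]
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{lb} and~\ref{ub}. For the
second, write $c_n=\lceil 2n-1-r\rceil$ with $r=\sqrt{n^2+(n-1)^2}$.
Squaring shows that $\sqrt2\,(n-\frac12)\le r\le\sqrt2\,(n-1)+1$.
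\end{proof}

For the hotel this gives $c_{1000}=1999-1413=586$.

\medskip\noindent
{\bf Rounding:} The construction of \cite{MS} requires inequality
(\ref{fit}), which is condition (1) of that paper, so the cost it
establishes is also at least $c_n$. Theorem~2 of \cite{MS}, however, prints
the cost as $\lceil(2-\sqrt2)(n-1)\rceil$. The difference arises when the
condition is solved there: $\binom{n-c}2$ is replaced by the smaller
quantity $(n-c-1)^2/2$. By Corollary~\ref{exact} the printed value is
either $c_n$ or $c_n-1$. In the first case TradeInTurn$_n$ attains it. In
the second case no algorithm does; for example, at $n=6$ the printed value
is 3 and $c_6=4$. So Theorem~\ref{ub} gives the printed bound for every $n$
for which that bound is true.

\section{Conclusion}

The deterministic synchronous problem for two agents is now solved
exactly, and the constant $2-\sqrt2$ is optimal, as the authors of
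\cite{MS} suspected. They proposed to approach this through a conjecture on
the lengths of the individual rows. Our argument bounds only the total
length and does not decide that conjecture.

An asynchronous algorithm has to work under every interleaving of its
rows, so Theorem~\ref{lb} applies to it too. Its optimal cost therefore
lies between about $0.586n$ and the upper bound of about $0.896n$ from
\cite{MS}. We do not know the right constant.

\appendix
\section{Related Work}
\label{related}

\heading{Deterministic Mutual Search.}
The problem, the ordered-tournament model, the constant $2-\sqrt2$ and
inequality (\ref{fit}) are all due to \cite{MS}.\footnote{We follow the
arXiv version of \cite{MS}, including its numbering, and have not consulted
the full journal text. The publisher's online abstract describes $0.586n$
queries as ``required,'' but goes on to give $0.536n$ as the lower bound
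inherited by the asynchronous case, so some words appear to have been
dropped. The conference and arXiv abstracts both give $0.586n$ as the upper
bound and $0.536n$ as the lower bound.}
So are several ingredients of our algorithm. Inside $F$ and inside $L$ we
run their AllInTurn, and inside $M$ we use the tournament of their
HalfInTurn. Smooth Retiring already makes room for the edges inside a group
of $n-c$ sites by letting other sites take over some of that group's
queries, and it already distributes these cyclically. What is new here is
to give all of this work to half of the other sites, in equal shares, and
to put each new query in the very position that was vacated. Site $k\in F$
is then always queried from outside $F$ in position $k$, which is what makes
the cost analysis immediate.

The lower bound of \cite{MS} also counts edges, by showing that the
$(k+1)$st shortest row has length at most $c/2+k$. That saves about $c^2/8$
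on the trivial count $nc$. The charging in Theorem~\ref{lb} saves about
$c^2/4$.

\heading{Randomized Mutual Search.}
With private coins an expected cost of about $n/2$ can be
achieved~\cite{MS}. Lotker and Patt-Shamir~\cite{LP} proved a lower bound of
$(n+1)/3$ for randomized protocols, and Hoepman~\cite{Ho} studied randomized
protocols for more than two agents.

\heading{Rendezvous.}
Anderson and Weber~\cite{AW} consider two players who move among $n$
unlabeled locations and minimize the expected time until they meet. In
mutual search the sites are labeled, the agents stay where they are, and
waiting is free.

\end{document}
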